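# Equivariant algebraic concordance: realization, structure, and sharp genus bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Prisa showed that the Miller–Powell invariant and the Alfieri–Boyle signature of a strongly invertible knot factor through his reduced equivariant algebraic concordance group. We show that they classify this group, and we determine which classes come from knots. We compute the isomorphism type of the full equivariant algebraic concordance group and construct knots of algebraic order 8. We show that every knot is algebraically concordant to a strongly invertible knot. Finally, we prove sharp signature bounds for the equivariant slice genus.

## 1. Introduction

### Previous results

Let $\widetilde{\mathcal C}$ be the topological equivariant concordance group of directed strongly invertible knots. Write $\tilde g_4$ for the topological equivariant slice genus, and $K^n$ for the equivariant connected sum of $n$ copies of $K$.

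Alfieri and Boyle [AB] defined a signature homomorphism $\tilde\sigma:\widetilde{\mathcal C}\to\mathbb Z$.

Miller and Powell [MP] defined a homomorphism $\Psi:\widetilde{\mathcal C}\to\widetilde{\mathcal{AC}}$ to a Witt group of equivariant Blanchfield pairings. They left open whether $\Psi$ is onto, whether $\widetilde{\mathcal{AC}}$ surjects onto Levine's algebraic concordance group, and what its isomorphism type is. Sakai [Sa] had realized all Alexander polynomials by strongly invertible knots. Miller and Powell also proved $\tilde g_4(K^n)\ge n/4$ for algebraically slice genus one knots with $\Delta_K\ne1$.

Di Prisa [DP] constructed homomorphisms
$$\widetilde{\mathcal C}\xrightarrow{\ \Phi\ }\widetilde{\mathcal G}^{\mathbb Z}\twoheadrightarrow\widetilde{\mathcal G}_r^{\mathbb Z}\hookrightarrow\widetilde{\mathcal G}_r^{\mathbb Q}.$$
His main theorem says that $\Psi$ and $\tilde\sigma$ factor through $\Phi_r:\widetilde{\mathcal C}\to\widetilde{\mathcal G}_r^{\mathbb Z}$. We denote the resulting maps on $\widetilde{\mathcal G}_r^{\mathbb Z}$ by $\psi$ and $\tilde\sigma$. He proved that $\widetilde{\mathcal G}_r^{\mathbb Q}$ is isomorphic to
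$$\mathbb A=\mathbb Z^\infty\oplus(\mathbb Z/2)^\infty\oplus(\mathbb Z/4)^\infty\oplus(\mathbb Z/8)^\infty .$$
He asked for the isomorphism type of $\widetilde{\mathcal G}^{\mathbb Z}$ (Open Question 1). He also asked for the image of $\widetilde{\mathcal C}$ in $\widetilde{\mathcal G}_r^{\mathbb Q}$, and whether it has elements of order 8 (Open Question 2). Finally, he defined signatures $\tilde\sigma_\lambda$ with jumps $\tilde J_\lambda$, and proved $\tilde g_4\ge|\tilde J_\lambda|/4$ for $\lambda>0$, $\lambda\neq1$.

Di Prisa and Şavk [DS] studied equivariant sliceness in rational homology balls. The preprint [X] concerns the jumps in that setting. I could not consult its text, so it may overlap with Theorem D below.

### New results

Let $\gamma$ be the equivariant Seifert form with $\theta=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ and $\rho=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. The first theorem is the sharp form of Di Prisa's main theorem.

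**Theorem A.**

1. The map $\psi$ is onto with kernel $\mathbb Z\gamma$, and $(\psi,\tilde\sigma/2):\widetilde{\mathcal G}_r^{\mathbb Z}\to\widetilde{\mathcal{AC}}\oplus\mathbb Z$ is an isomorphism.
2. The image of $\Phi_r$ is the kernel of an explicit epimorphism $o:\widetilde{\mathcal G}_r^{\mathbb Z}\to\mathbb Z/8$.
3. Every abstract equivariant Blanchfield pairing is isometric to that of a directed strongly invertible knot. In particular, $\Psi$ is onto.
4. There is a homomorphism $\kappa:\widetilde{\mathcal{AC}}\to\mathbb Z/16$ such that $(x,n)=(\Psi(K),\tilde\sigma(K))$ for some $K$ if and only if $n\equiv\kappa(x)\pmod{16}$.

Theorem 3.3 also determines the image of $\Phi$. Let $\mathcal R\subset\mathbb Z[[X]]$ be the additive group of fractions $p/q$ with $p,q\in\mathbb Z[X]$ and $q(0)=1$.

**Theorem B.** There is an explicit isomorphism $\widetilde{\mathcal G}^{\mathbb Z}\cong\widetilde{\mathcal{AC}}\oplus\mathbb Z\oplus\mathcal R^3$. Each of
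$$\widetilde{\mathcal G}^{\mathbb Z},\qquad\widetilde{\mathcal G}_r^{\mathbb Z},\qquad\widetilde{\mathcal{AC}},\qquad\Phi(\widetilde{\mathcal C}),\qquad\Phi_r(\widetilde{\mathcal C})$$
is isomorphic to $\mathbb A$. There are knots of order 8 in both $\widetilde{\mathcal G}^{\mathbb Z}$ and $\widetilde{\mathcal G}_r^{\mathbb Q}$.

**Theorem C.** Every knot is algebraically concordant to a strongly invertible knot.

These theorems answer all the questions quoted above.

**Theorem D.** Let $(K,\rho,h)$ be a directed strongly invertible knot. Suppose $K$ bounds a connected, oriented, locally flat surface $\Sigma$ of genus $g$ in a rational homology ball $Z$ with boundary $S^3$. Suppose $\rho$ extends to an involution of $(Z,\Sigma)$.

1. For $0<\lambda<1$ we have $|\tilde\sigma_\lambda(K)|\le2g$.
2. If $Z=B^4$, then $|\tilde\sigma_\lambda(K)-\tilde\sigma_\mu(K)|\le4g$ for $\lambda,\mu>1$.

Hence $\tilde g_4(K)\ge|\tilde J_\lambda(K)|/2$ for $\lambda>0$, $\lambda\ne1$. The constant $1/2$ is optimal.

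**Corollary E.** If $K$ has genus one and $\Delta_K\ne1$, then $\tilde g_4(K^n)\ge n$. Equality holds if $K$ bounds an invariant Seifert surface of genus one.

The algebraic methods adapt Trotter's scalar form [Tr] and Stoltzfus's discriminant sequence [St]. The geometric realization adapts Seifert's classical band construction.

## 2. Linear algebra

### Definitions

An *equivariant Seifert form* $(M,\theta,\rho)$ is a bilinear form $\theta$ on a lattice $M$, with an involution $\rho$, such that $\omega=\theta-\theta^T$ is unimodular and $\theta(\rho x,\rho y)=\theta(y,x)$. A *system* also has $h,\widetilde{\mathrm{lk}}\in\operatorname{Hom}(M,\mathbb Z)$ with $h\rho=-h$ and $\widetilde{\mathrm{lk}}\,\rho=\widetilde{\mathrm{lk}}$.

A *metabolizer* is a $\rho$-invariant half-rank summand on which $\theta$ vanishes. For a system, $h$ and $\widetilde{\mathrm{lk}}$ must vanish on it too. The Witt groups of forms and of systems are $\widetilde{\mathcal G}_r^{\mathbb Z}$ and $\widetilde{\mathcal G}^{\mathbb Z}$.

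The inverse of a system is $(-\theta,\rho,h,\widetilde{\mathrm{lk}})\cong(-\theta^T,\rho,h,-\widetilde{\mathrm{lk}})$. The last minus sign is missing in [DP], and it is needed for concordance to be reflexive.

Define $z$ by $\theta(x,y)=\omega(zx,y)$. The axioms become
$$\omega(zx,y)=\omega(x,(1-z)y),\qquad\rho z=(1-z)\rho,\qquad\omega(\rho x,\rho y)=-\omega(x,y).\tag{1}$$
The operator $u=z(1-z)$ is self-adjoint and commutes with $\rho$.

More generally, a *structure* is a nondegenerate skew form $\omega$ with an operator $z$ and an involution $\rho$ satisfying (1). It may live on a lattice, a rational vector space, or a finite group, with values in $\mathbb Z$, $\mathbb Q$, or $\mathbb Q/\mathbb Z$ respectively. A lattice structure $L$ has a finite *discriminant* structure $L^\#/L$, where $L^\#$ is the dual lattice.

*Invariant* means preserved by $z$ and $\rho$. Metabolizers are the invariant submodules with $H=H^\perp$. A structure is *anisotropic* if it has no nonzero invariant isotropic submodule.

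We use three standard facts about unimodular, rational, or finite structures. Let $N\subset N^\perp$ be invariant, and primitive in the lattice case.

* **(W1)** $N^\perp/N$ is Witt equivalent to $M$. The graph of $N^\perp\to N^\perp/N$ is a metabolizer for the difference.
* **(W2)** If $H$ is a metabolizer, so is $N+(H\cap N^\perp)$, after saturation in the lattice case. In particular, stably metabolic structures are metabolic.
* **(W3)** If $u$ is nilpotent on an anisotropic structure, then $u=0$. Otherwise the last nonzero power of $u$ would have invariant isotropic image.

### A normal form

Put $M_\pm=\ker(\rho\mp1)$.

**Lemma 2.1.** Up to isomorphism, the equivariant Seifert forms of rank $2r$ are exactly the following. Take symmetric integer $r\times r$ matrices $A,B$ with $AB\equiv I\pmod4$, and put
$$M=\{\tfrac12(x,y):x,y\in\mathbb Z^r,\ y\equiv Ax\bmod2\},\qquad\theta=\begin{pmatrix}A&I\\-I&-B\end{pmatrix},\qquad\rho=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.$$
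The operator $u$ acts on $M_+=\mathbb Z^r$ by $U=(I-BA)/4$.

*Proof.* For $x\in M_\pm$ we have $x=(1\pm\rho)zx$. Thus $M_\pm=(1\pm\rho)M$ and $M=M_-+zM_+$.

The summands $M_\pm$ are $\omega$-isotropic and rationally complementary, so they are Lagrangian. Now $1-\rho$ identifies $M/M_+$ with $M_-$, and $\omega(x,(1-\rho)m)=2\omega(x,m)$ for $x\in M_+$. So $\omega/2$ pairs $M_+$ and $M_-$ perfectly. They are orthogonal for $\theta+\theta^T$. In dual bases, $\theta$ therefore has the stated matrix, and
$$z(x,y)=\tfrac12(x-By,\ y-Ax).$$
This gives the stated lattice $M$ and the formula for $u$. Integrality of $u$ gives the congruence.

Conversely, given $A$ and $B$, the lattice $M=M_-+zM_+$ is preserved by $\rho$. It is preserved by $z$, since $z^2=z-u$ and $AB\equiv I\pmod 4$. The form $\omega$ is integral on $M$ because $A$ is symmetric. It is unimodular because $[M:M_+\oplus M_-]=2^r$. ∎

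We write $(A,B)$ for this form. Then $\pm\gamma=(\pm1,\pm1)$. By [DP, §5], $\tilde\sigma$ is the signature of $\theta+\theta^T$ on $M_-$ minus its signature on $M_+$. Hence
$$\tilde\sigma(A,B)=-\operatorname{sign}A-\operatorname{sign}B\in2\mathbb Z,\qquad\tilde\sigma(\gamma)=-2.\tag{2}$$

Since $\det A$ is odd, there is a vector $v$, unique modulo 2, with $v^TAx\equiv x^TAx\pmod 2$ for all $x$. Such a vector is called *characteristic*. Define
$$o(A,B)=v^TAv\bmod8.$$
Replacing $v$ by $v+2x$ adds $4(v^TAx+x^TAx)\in8\mathbb Z$, so $o$ is well defined.

**Lemma 2.2.** The map $o$ is a homomorphism $\widetilde{\mathcal G}_r^{\mathbb Z}\to\mathbb Z/8$, and $o(\gamma)=1$.

*Proof.* Additivity and the value on $\gamma$ are clear. Let $H$ be a metabolizer. The operator $2z-1$ has odd determinant and anticommutes with $\rho$. So $H_+=H\cap M_+$ is a half-rank $A$-isotropic summand of $M_+$. Modulo 2 it equals its own orthogonal complement, which contains $v$. We may therefore choose $v\in H_+$, and then $v^TAv=0$. ∎

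For a system, define $v\in M_+$ and $\xi\in M_-$ by
$$h=\omega(v,\cdot),\qquad\widetilde{\mathrm{lk}}=\omega(\cdot,\xi).$$
A system is thus a form with an arbitrary pair $(v,\xi)\in M_+\times M_-$. Its metabolizers are the metabolizers of the form that contain $v$ and $\xi$.

## 3. Realization by knots

Let $\alpha$ be the oriented axis. Let $F$ be an invariant Seifert surface meeting $\alpha$ in the chosen half-axis. Put $\theta(c,d)=\operatorname{lk}(c^+,d)$ and $\ell(c)=\operatorname{lk}(c^+,\alpha)$. Since $\rho(c^+)=(\rho c)^-$, Di Prisa's system $\mathcal S(F)$ has
$$\widetilde{\mathrm{lk}}=\ell+\ell\rho,\qquad h=\ell-\ell\rho.\tag{3}$$
Here $h$ is the intersection number with the half-axis, and (3) fixes its sign convention.

Cutting $F$ along the half-axis gives two boundary curves, with classes $\pm v$. Their linking number is $-\theta(v,v)$. Thus $F$ has *type 0* exactly when $\theta(v,v)=0$. In that case $\Phi(\partial F)=[\mathcal S(F)]$ by definition.

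Call a system *characteristic* if it has the form (3) for some $\ell\in\operatorname{Hom}(M,\mathbb Z)$ with
$$\ell(m)\equiv\theta(m,\rho m)\pmod2\quad\text{for all }m.\tag{4}$$
The form $\theta(\cdot,\rho\,\cdot)$ is symmetric, so the right side is linear modulo 2. Hence every form underlies a characteristic system.

In a characteristic system, $h(m)\equiv\omega(m,\rho m)\pmod 2$. For $m=\frac12(x,Ax)$ this says that $v$ is characteristic for $A$. Every characteristic vector occurs, because adding $2\omega(m,\cdot)$ to $\ell$ adds $2(1+\rho)m$ to $v$.

**Lemma 3.1.** The system $\mathcal S(F)$ is characteristic.

*Proof.* We have $\theta(c,\rho c)=\operatorname{lk}(c^+,\rho(c^+))$. So it suffices to show $\operatorname{lk}(C,\rho C)\equiv\operatorname{lk}(C,\alpha)\pmod2$ for every knot $C$ disjoint from $\alpha\cup\rho C$.

During a generic homotopy of $C$ in $S^3\setminus\alpha$, its crossings through $\rho C$ occur in pairs exchanged by $\rho$. So both sides are homotopy invariants.

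Write $S^3\setminus\alpha=S^1\times\mathbb C$, with $\rho(\eta,p)=(-\eta,p)$. Then $C$ is homotopic to $\eta\mapsto(\eta^n,\eta)$, where $n=\pm\operatorname{lk}(C,\alpha)$. This curve and its image are parallel $(n,1)$-curves on a Heegaard torus. Their linking number is $\pm n$. ∎

(The data printed for $K13n1496$ in [DP] satisfy (4) once the last two entries of $\widetilde{\mathrm{lk}}$ are negated. The conclusion of that example is unaffected.)

**Lemma 3.2.** Let $F_0$ be an invariant Seifert surface consisting of a disc containing the half-axis, together with bands $b_1,\rho b_1,\dots,b_r,\rho b_r$. Let $a_i,\rho a_i$ be the core classes. Every characteristic system on $H_1(F_0)$ with the same $\omega,\rho,h$ as $\mathcal S(F_0)$ is obtained by equivariantly re-embedding the bands.

If $\ell(a_1)$, $\theta(a_1,a_1)$ and $\theta(a_1,\rho a_1)$ already have the required values, then $b_1$ need not be moved.

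*Proof.* Each move below is made together with its image under $\rho$. It takes place near a point or an arc in $S^3\setminus\alpha$, which by general position is disjoint from its image. The moves preserve $\omega,\rho,h$.

First reroute each $b_i$ around meridians of $\alpha$ until $\ell(a_i)$ is correct. Then all of $\ell$ is correct, because $\ell\rho=\ell-h$.

The error $\delta$ in $\theta$ is now symmetric and $\rho$-invariant. It is determined by the two symmetric matrices $\delta(a_i,a_j)$ and $\delta(a_i,\rho a_j)$. By Lemma 3.1 and (4), each $\delta(a_i,\rho a_i)$ is even. We use three moves.

* A full twist in $b_i$ changes $\delta(a_i,a_i)$ by $\pm1$.
* For $i>j$, clasping $b_i$ around $b_j$ or $\rho b_j$ changes $\delta(a_i,a_j)$ or $\delta(a_i,\rho a_j)$ by $\pm1$.
* Clasping $b_i$ around $\rho b_i$ changes $\delta(a_i,\rho a_i)$ by $\pm2$, since the clasp and its image have the same sign.

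Each move changes only the stated entry and its symmetric partner, and none changes $\ell$. So we can reduce $\delta$ to zero. ∎

Let $\rho$ exchange the coordinates of $S^3\subset\mathbb C^2$. Let $a$ be a coordinate circle on the Clifford torus, and let $G$ be an invariant regular neighbourhood of $a\cup\rho a$ in that torus. The axis is the diagonal curve. With suitable orientations, $G$ has form $\gamma$ in the basis $a,\rho a$, and $h(a)=1$.

**Theorem 3.3.** The image of $\Phi$ consists of the classes of characteristic systems with $\theta(v,v)=0$. The image of $\Phi_r$ is $\ker o$. More precisely, if $o(M)=0$, then $M\oplus\gamma\oplus-\gamma$ is the form of a type 0 surface.

*Proof.* Necessity in both statements follows from Lemma 3.1.

We first show that a characteristic system with $v$ primitive equals $\mathcal S(F)$ for some $F$. Since $v\not\equiv0\pmod2$, the form $A$ is not alternating modulo 2. So it has an orthonormal basis $\bar e_1,\dots,\bar e_r$ over $\mathbb F_2$, whose sum is $v$ modulo 2.

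The map $GL_{r-1}(\mathbb Z)\to GL_{r-1}(\mathbb F_2)$ is onto. So we can lift $\bar e_2,\dots,\bar e_r$ to vectors $e_i\in M_+$ that project to a basis of $M_+/\mathbb Zv$. Put $e_1=-v-e_2-\dots-e_r$. Let $e_i^*$ be the dual basis of $M_-$, and set $m_i=\frac12(e_i,-e_i^*)\in M$. Then
$$\omega(m_i,m_j)=0,\qquad\omega(m_i,\rho m_j)=\delta_{ij},\qquad h(m_i)=1.$$
So the $m_i,\rho m_i$ form a basis of $M$. This identifies $(M,\omega,\rho,h)$ with the data of the equivariant boundary sum of $r$ copies of $G$. Lemma 3.2 now provides $F$.

Given any characteristic system with $\theta(v,v)=0$, add the metabolic characteristic system $\mathcal S(G)\oplus-\mathcal S(G)$. This makes $v$ primitive and preserves $\theta(v,v)=0$. The first statement follows.

If $o(M)=0$, choose a characteristic system on $M$ and write $\theta(v,v)=8j$. Add a characteristic system on $\gamma\oplus-\gamma$ with vector $(2j-1,2j+1)$. This vector is primitive and has square $-8j$. So the sum is realized by a type 0 surface. ∎

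## 4. Blanchfield pairings and the proof of Theorem A

An *abstract equivariant Blanchfield pairing* $(H,\mathrm{Bl},\tau)$ consists of:

* a finitely generated $\mathbb Z[t^{\pm1}]$-module $H$ on which $1-t$ is invertible;
* a nonsingular hermitian pairing $\mathrm{Bl}$ with values in $\mathbb Q(t)/\mathbb Z[t^{\pm1}]$;
* an antilinear involution $\tau$ with $\mathrm{Bl}(\tau x,\tau y)=\overline{\mathrm{Bl}(x,y)}$.

Their Witt group, with $\tau$-invariant metabolizers, is $\widetilde{\mathcal{AC}}$.

Let $\Theta,\Omega,P$ be the matrices of $\theta,\omega,\rho$. Then $\psi(M)$ is represented by
$$H=\operatorname{coker}(t\Theta-\Theta^T),\qquad\mathrm{Bl}(x,y)=(t-1)x^T(\Theta-t\Theta^T)^{-1}\bar y,\qquad\tau x=P^T\bar x.$$
See [FP] and [DP, §4.2]. For a knot, the generators are the basis of $H_1(S^3\setminus F)$ dual under linking to that of $H_1(F)$.

This formula uses a lift of $\rho$ to the infinite cyclic cover that fixes a point over the half-axis not in $F$. The other half-axis gives $t\tau$ up to conjugacy. Replacing $\tau$ by $t\tau$ is an automorphism of $\widetilde{\mathcal{AC}}$, so our results hold for either convention.

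One convention must be fixed, because this automorphism is not the identity, contrary to a remark in [DP]. For $\Delta=4t^2-7t+4$, it scales the rank-one rational form on the fixed space of $\tau$ by the nonsquare $2+t+t^{-1}=15/4$.

### A change of variable

Put $\zeta=t/(t-1)$, so that $\bar\zeta=1-\zeta$. Let $R=\mathbb Z[\zeta]$ act on structures through $z$, and write $u=\zeta\bar\zeta$. Then
$$R[1/u]=\mathbb Z[t^{\pm1},(1-t)^{-1}].$$
From $\Theta=\Omega(1-z)$ we get
$$t\Theta-\Theta^T=(t-1)\Omega(\zeta-z),\qquad\Theta-t\Theta^T=(t-1)\Omega(z-\bar\zeta),\qquad P^T\Omega=-\Omega P.$$
So $\Omega$ identifies the pairing above with
$$H=M[1/u],\qquad\tau=-\rho,\qquad\mathrm{Bl}(x,y)=-\omega((\zeta-z)^{-1}x,y)=-\sum_{k\ge0}\omega(z^kx,y)\zeta^{-k-1}\tag{5}$$
for $x,y\in M$.

Let $\mathcal E$ be the localization of $R$ at all monic polynomials. Let $\operatorname{res}$ be the coefficient of $\zeta^{-1}$ in the expansion at infinity. Note that $\operatorname{res}\bar f=-\operatorname{res}f$. For an $R$-module $L$ that is a lattice, $\operatorname{res}$ induces an isomorphism
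$$\operatorname{Hom}_R(L,\mathcal E/R)\cong\operatorname{Hom}_{\mathbb Z}(L,\mathbb Z).\tag{6}$$
The inverse sends $\phi$ to $x\mapsto\sum_k\phi(z^kx)\zeta^{-k-1}$.

Call a structure *split* if it equals $T_1\oplus\rho T_1$ with $T_1$ isotropic and preserved by $z$.

**Lemma 4.1.** Every split finite structure $T_1\oplus\rho T_1$ is the discriminant of a split lattice structure $L\oplus\rho L$. If $z=1$ on $T_1$, we may take $z=1$ on $L$.

*Proof.* The form $\mu(x,y)=\omega(x,\rho y)$ on $T_1$ is symmetric and nonsingular, and $z$ is self-adjoint for it. By Wall [Wa, Theorem 6], every nonsingular symmetric form on a finite abelian group is the discriminant of a symmetric integer lattice. Write $(T_1,\mu)=L^\#/L$.

Let $C$ be the Gram matrix of a basis of $L^\#$, so that $L=C^{-1}\mathbb Z^n$. Lift $z$ to an integer matrix $Z_0$. Then $CZ_0$ is symmetric modulo integers. Choose an integer matrix $Y$ with $CZ_0+Y$ symmetric. Now $Z_0+C^{-1}Y$ is a self-adjoint lift of $z$ to $L^\#$, so it preserves $L$. If $z=1$, take the identity as the lift.

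On $L\oplus\rho L$, declare both summands isotropic and put $\omega(x,\rho y)=\mu(x,y)$ and $z\rho x=\rho(1-z)x$. This is the required structure. ∎

**Proposition 4.2.** Every abstract equivariant Blanchfield pairing has the form (5) for some equivariant Seifert form $M$.

*Proof.* Since $(1-t)H=H$, the determinant trick gives a polynomial $p$ with $p(1)=1$ and $pH=0$. The polynomial $(\zeta-1)^{\deg p}\,p(\zeta/(\zeta-1))$ is monic in $\zeta$, and $1-t$ is a unit modulo $p$. So we may regard $\mathrm{Bl}$ as a nonsingular form over $R[1/u]$ with values in
$$\mathcal E/R[1/u]=(\mathcal E/R)[1/u].$$

*Lifting the form.* Put $\rho=-\tau$ and choose generators $e_i$ of $H$. The matrix $\mathrm{Bl}(e_i,\rho e_j)$ is symmetric. Lift it to a symmetric matrix $D$ over $\mathcal E/R$. The matrix $\mathrm{Bl}(e_i,e_j)$ has a hermitian lift $C$: for any lift $C'$, take $C=\zeta C'+\bar\zeta\,\overline{C'}^{\,T}$.

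The matrix $\begin{pmatrix}C&D\\\bar D&\bar C\end{pmatrix}$ defines a hermitian form $b$ on the free $R$-module with basis the symbols $e_i,\rho e_i$. It satisfies $b(\rho x,\rho y)=\overline{b(x,y)}$.

Let $M_0$ be the quotient by the radical of $b$. It is finitely generated and embeds in a power of $\mathcal E/R$. So it is $\mathbb Z$-torsion-free and killed by a monic polynomial, hence a lattice. With $\omega=-\operatorname{res}b$, it is a lattice structure.

Localization is exact, so $(M_0[1/u],b)=(H,\mathrm{Bl})$. By (6) and the nonsingularity of $\mathrm{Bl}$, the finite group $M_0^\#/M_0$ is killed by a power of $u$.

*Making it unimodular.* Enlarge $M_0$ to a maximal invariant lattice $M_1\subset M_0^\#$ on which $\omega$ is integral. Its discriminant $T$ is anisotropic, so $uT=0$ by (W3). Thus $z$ is idempotent on $T$, and $T=zT\oplus\rho zT$ is split.

By Lemma 4.1, $-T$ is the discriminant of a lattice structure $M_2$ with $uM_2=0$. Let $M\subset M_1^\#\oplus M_2^\#$ be the preimage of the diagonal of $T\oplus-T$. It is invariant and unimodular. A power of $u$ kills $M/M_0$, so $M$ induces the given pairing. ∎

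Write $M\otimes\mathbb Q=V_0\oplus V'$, where $u$ is nilpotent on $V_0$ and invertible on $V'$. This splitting is invariant and orthogonal.

**Proposition 4.3.** The following are equivalent: (a) $\psi[M]=0$; (b) $V'$ is metabolic; (c) $[M]\in\mathbb Z\gamma$.

*Proof.* (a)⇒(b). Each element of $\mathbb Q(\zeta)/\mathbb Q[\zeta,1/u]$ is represented by a unique proper fraction with denominator prime to $u$. Applying $-\operatorname{res}$ to this representative turns any equivariant Blanchfield pairing into a rational structure on $H\otimes\mathbb Q$.

This construction is additive. It preserves orthogonal complements of submodules, because a proper fraction $f$ with $\operatorname{res}(\zeta^kf)=0$ for all $k\ge0$ is zero. So it preserves metabolizers. By (5) it sends $M[1/u]$ to $V'$. Now apply (W2).

(b)⇒(c). Intersect a metabolizer of $V'$ with $M$, and enlarge the result to a maximal invariant isotropic submodule $N$. By (W1) and (W3), $M$ is concordant to $N^\perp/N$, on which $u=0$. By Lemma 2.1 this form is $(A,A^{-1})$ with $A$ unimodular. The odd indefinite unimodular form $A\oplus\langle1\rangle\oplus\langle-1\rangle$ is diagonalizable over $\mathbb Z$. Hence $[M]=(\operatorname{sign}A)\gamma$.

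(c)⇒(a). On $\gamma$ we have $u=0$, so its Blanchfield module is zero. ∎

*Proof of Theorem A.* Part 1 follows from Propositions 4.2 and 4.3 and from (2). Part 2 follows from Lemma 2.2 and Theorem 3.3.

For part 3, take $M$ from Proposition 4.2, add copies of $\gamma$ until $o=0$, and apply Theorem 3.3. Copies of $\pm\gamma$ do not change $M[1/u]$.

For part 4, the homomorphism $\tilde\sigma+2o$ to $\mathbb Z/16$ vanishes on $\gamma$. So it equals $\kappa\psi$ for a homomorphism $\kappa$, which takes even values. The condition $o=0$ is equivalent to $\tilde\sigma\equiv\kappa\psi\pmod{16}$. Now use parts 1 and 2. ∎

## 5. Proof of Theorem B

For a system, put $f_{x,y}=\sum_{k\ge0}\theta(u^kx,y)X^k\in\mathcal R$.

**Proposition 5.1.** The map $\mathcal S\mapsto([M],f_{v,v},f_{v,\xi},f_{\xi,\xi})$ is an isomorphism $\widetilde{\mathcal G}^{\mathbb Z}\to\widetilde{\mathcal G}_r^{\mathbb Z}\oplus\mathcal R^3$.

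*Proof.* The three series are additive, and they vanish if $v$ and $\xi$ lie in a metabolizer. So the map is a well-defined homomorphism.

Suppose that all four invariants vanish. Then $\theta$ vanishes on $N_0=\mathbb Z[u]v+\mathbb Z[u]\xi$. By (1), $N_0+zN_0$ is invariant and $\omega$-isotropic. By (W2) it lies in a metabolizer. So the system is metabolic, and the map is injective.

Systems with $v=\xi=0$ give the first summand. Now let $f=\sum f_kX^k\in\mathcal R$. Its coefficients satisfy a monic integer recurrence $q$. So $\phi(u^k)=f_k$ defines a functional on $L=\mathbb Z[u]/(q)$. Let $C$ be the matrix of $u$ on $L$, and let $Q$ be the Gram matrix of $\phi(xy)$. On $L\oplus L^*$ put
$$A=\begin{pmatrix}Q&I\\I&0\end{pmatrix},\qquad U=C\oplus C^T,\qquad B=(I-4U)A^{-1}.$$
The matrix $AU$ is symmetric, so $(A,B)$ is a form.

Taking $v=(1,0)$ and $\xi=0$ gives the series $(f,0,0)$. Replacing $\rho$ by $-\rho$ and exchanging $v$ with $\xi$ gives $(0,0,f)$. Replacing $Q$ by $0$ and taking $v=(1,0)$, $\xi=(\phi,0)$ gives $(0,f,0)$. So the map is onto. ∎

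With Theorem A, this gives the isomorphism in Theorem B. For the rest we use three known results.

* By [DP, §6], $\widetilde{\mathcal G}_r^{\mathbb Q}\cong\bigoplus_{p\ne s}W(\mathbb Q[s]/(p))\cong\mathbb A$, summed over monic irreducible $p$. If $(I-4U)^{-1}$ has irreducible characteristic polynomial $p$, then $(A,B)$ maps to a rank-one form in the summand for $p$.
* The fields $\mathbb Q(\sqrt{-1})$, $\mathbb Q(\sqrt{-2})$, $\mathbb Q(\sqrt{-7})$ have levels $1,2,4$. Their Witt groups have exponents $2,4,8$, attained by every rank-one form [La, Ch. XI].
* Countable subgroups of $\mathbb Z^{\mathbb N}$ are free. Subgroups of direct sums of cyclic groups are direct sums of cyclic groups [Fu, §§18–19].

In particular, $\mathcal R$ is free. So every subgroup of $\mathcal W=\widetilde{\mathcal G}_r^{\mathbb Q}\oplus\mathcal R^3$ is a countable direct sum of cyclic groups of orders $2,4,8,\infty$.

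For $n\in\mathbb Z$ and $d\in\{2,-1,-2,-7\}$, consider the system
$$A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad U=\begin{pmatrix}n&2d\\2&n\end{pmatrix},\qquad B=(I-4U)A^{-1},\qquad v=\xi=0.$$
The matrices $AU$ and $B$ are symmetric with even diagonal. On the generators $\frac12(x,Ax)$ and $(0,y)$ of $M$, the value of $\theta(m,\rho m)$ is $-x^TAUx$ and $y^TBy$ respectively. So (4) holds with $\ell=0$. By Theorem 3.3, the system represents $\Phi(K_{n,d})$ for some knot $K_{n,d}$.

The eigenvalues of $U$ are $n\pm2\sqrt d$. So these classes are rank-one forms in distinct summands $W(\mathbb Q(\sqrt d))$ of $\mathcal W$. Their orders are $\infty,2,4,8$ for $d=2,-1,-2,-7$. Each generates a direct summand of its Witt group. For $d=2$ a signature provides the splitting, and for $d<0$ the element has maximal order.

Together they generate a direct summand of $\mathcal W$ isomorphic to $\mathbb A$. It is contained in each of $\widetilde{\mathcal G}^{\mathbb Z}$, $\widetilde{\mathcal G}_r^{\mathbb Z}$, $\Phi(\widetilde{\mathcal C})$ and $\Phi_r(\widetilde{\mathcal C})$. It is therefore a summand of each, and all four groups are isomorphic to $\mathbb A$. Finally, $\widetilde{\mathcal{AC}}\oplus\mathbb Z\cong\mathbb A$ implies $\widetilde{\mathcal{AC}}\cong\mathbb A$. The knots $K_{n,-7}$ have algebraic order 8. ∎

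## 6. Proof of Theorem C

Let $\widetilde{\mathcal Q}$ be the Witt group of rational structures that contain an invariant lattice of full rank. Let $\widetilde{\mathcal T}$ be the Witt group of finite structures. Define $\mathcal Q$ and $\mathcal T$ in the same way without $\rho$.

Taking the discriminant of an integral invariant lattice gives maps $\partial:\widetilde{\mathcal Q}\to\widetilde{\mathcal T}$ and $\partial:\mathcal Q\to\mathcal T$. By (W1) they do not depend on the lattice. Metabolizers of a discriminant correspond to unimodular overlattices. So the kernels are $\widetilde{\mathcal G}_r^{\mathbb Z}$ and Levine's group $\mathcal G^{\mathbb Z}$. In all four Witt groups, an anisotropic representative is an orthogonal sum of simple modules.

**Step 1: $\widetilde{\mathcal Q}\to\mathcal Q$ is onto.** On a simple nondegenerate module $\mathbb Q[\zeta]e$, put $\rho(pe)=\bar pe$. The identity $\omega(\bar pe,\bar qe)=-\omega(pe,qe)$ shows that $\rho$ is well defined and satisfies (1). It preserves the lattice $Re$.

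Let $\mathcal K$ be the kernel of $\widetilde{\mathcal Q}\to\mathcal Q$.

**Step 2: $\partial\mathcal K$ contains the kernel of $\widetilde{\mathcal T}\to\mathcal T$.** A simple finite structure $T$ is killed by a maximal ideal $\mathfrak m\subset\mathbb Z[u]$. Put $k=\mathbb Z[u]/\mathfrak m$ and $k'=k[\zeta]/(\zeta^2-\zeta+u)$.

We have $1-4u\notin\mathfrak m$. Otherwise $k$ has odd characteristic and $(2z-1)^2=0$, so $2z-1=0$ by simplicity. The eigenspaces of $\rho$ would then be invariant and isotropic, which is impossible.

By Galois descent, $T\cong k'$ with $\rho$ acting by conjugation. There are two cases.

* If $k'=k\times k$, then $T$ is split. So $[T]\in\partial\mathcal K$ by Lemma 4.1.
* If $k'$ is a field, call $\mathfrak m$ *inert*. Then $\omega(x,y)=\chi(x\bar y)$ for a nonzero character $\chi$ of $k'/k$. Any two such forms differ by a scalar in $k^\times$, and square scalars give isomorphic structures.

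At an inert ideal, the parity of the number of simple summands is an invariant of the class in $\mathcal T$. So it remains to show that $[T]-[T']\in\partial\mathcal K$ when $T,T'$ lie over the same inert ideal and differ by a nonsquare.

Write $\mathfrak m=(p,f)$ with $p$ prime and $f\in\mathbb Z[u]$ monic. The norm $k'^\times\to k^\times$ is onto. An element of nonsquare norm is not in $k$, so it is a $k^\times$-multiple of an element of $\zeta+k$. We can therefore choose $e=\zeta+a$, with $a\in\mathbb Z[u]$, such that $e\bar e$ is a nonsquare modulo $\mathfrak m$.

On $L=R/fR$, conjugation and $\omega_0(x,y)=\operatorname{res}(x\bar y/f)$ define a unimodular structure. The algebra $L\otimes\mathbb Q$ is a field, since $L/pL=k'$ is one. Let $V_1$ and $V_2$ be this field with the forms $p\,\omega_0(x,y)$ and $p\,\omega_0(e\bar ex,y)$. If we forget $\rho$, multiplication by $e$ is an isometry $V_2\to V_1$. So $[V_1]-[V_2]\in\mathcal K$.

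The $\mathfrak m$-primary part of $\partial([V_1]-[V_2])$ is $\pm([T]-[T'])$. Its other primary parts lie over ideals containing $e\bar e=a^2+a+u$. Modulo such an ideal, $\zeta^2-\zeta+u$ has the root $-a$, so the ideal is not inert. Those parts already lie in $\partial\mathcal K$. This proves Step 2.

**Step 3.** Given $x\in\mathcal G^{\mathbb Z}$, lift it to $y\in\widetilde{\mathcal Q}$. The class $\partial y$ vanishes in $\mathcal T$. By Step 2 we can change $y$ by an element of $\mathcal K$ so that $\partial y=0$. Then $y\in\widetilde{\mathcal G}_r^{\mathbb Z}$. Since $\gamma$ is trivial in $\mathcal G^{\mathbb Z}$, we can also arrange $o(y)=0$. Theorem 3.3 realizes $y$ by a strongly invertible knot. ∎

## 7. Genus bounds

Let $M=(A,B)$ be the form of a type 0 surface for $K$. Di Prisa's hermitian form [DP, §7] is $2\begin{pmatrix}-\lambda A&iI\\-iI&-B\end{pmatrix}$. So, outside finitely many values of $\lambda$,
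$$\tilde\sigma_\lambda(K)=\operatorname{sign}\begin{pmatrix}-\lambda A&I\\I&-B\end{pmatrix}.\tag{7}$$
In general, $\tilde\sigma_\lambda$ is the average of the two one-sided limits, and $\tilde J_\lambda$ is half their difference. Formula (7) shows that $\tilde\sigma_\lambda=0$ near $\lambda=0$.

Consider the symmetric bilinear form $E(t)(x,y)=\omega((\zeta-z)x,\rho y)$. In the coordinates of Lemma 2.1,
$$E(t)=-\begin{pmatrix}A&cI\\cI&B\end{pmatrix},\qquad c=\frac{t+1}{t-1}.$$
Hence, for all but finitely many real $t$,
$$\operatorname{sign}E(t)=\tilde\sigma_\lambda(K),\qquad\lambda=\Big(\frac{t-1}{t+1}\Big)^2.\tag{8}$$
By (5), the discriminant of $E$ is the symmetric bilinear linking form $\mathrm{Bl}(x,\tau y)$ on the Alexander module.

### Proof of the inequalities in Theorem D

Let $W$ be the exterior of a tubular neighbourhood of $\Sigma$ [FQ, §9.3]. The neighbourhood need not be invariant. We have $\partial W=X_K\cup(\Sigma\times S^1)$, where $X_K$ is the knot exterior. Also
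$$b_1(W)=1,\qquad b_1(\partial W)=2g+1,\qquad\chi(W)=2g.$$
Use the infinite cyclic cover given by $H_1(W)/\text{torsion}\cong\mathbb Z$. The meridian maps to some $k\ge1$, and $k=1$ if $Z=B^4$. Put
$$\Lambda_0=\mathbb R[t^{\pm1}],\qquad\Lambda=\Lambda_0[(t^k-1)^{-1}].$$

The involution acts on $(Z\setminus\Sigma,S^3\setminus K)\simeq(W,X_K)$. It preserves orientation and inverts the meridian. Choose its lift $\tau$ as in §4. Then $\tau^2=1$ and $\tau t=t^{-1}\tau$.

**Step 1: a symmetric form of rank $2g$.** The Milnor exact sequence shows that $t-1$ is onto on $H_1(W;\Lambda_0)$. So this module is torsion and vanishes after localizing at $t=1$.

The spaces $\Sigma\times S^1$ and $\partial\Sigma\times S^1$ are $\Lambda$-acyclic. Hence $H_*(\partial W;\Lambda)=H_*(X_K;\Lambda)$, which is torsion and concentrated in degree 1. By duality, $H_*(W;\mathbb R(t))$ is concentrated in degree 2. Therefore $\mathcal F=H_2(W;\Lambda_0)/\text{torsion}$ is free of rank $2g$, and its hermitian intersection form $\mathcal I$ is nondegenerate.

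We have $\mathcal I(\tau x,\tau y)=\overline{\mathcal I(x,y)}$. So
$$N(x,y)=\mathcal I(x,\tau y)$$
is a symmetric bilinear form on $\mathcal F$, and $N(\tau x,\tau y)=\overline{N(x,y)}$. It follows that
$$\operatorname{sign}N(t)=\operatorname{sign}N(t^{-1}).\tag{9}$$

**Step 2: $\operatorname{sign}N(t)=0$ near $t=1$.** In this step, localize $\Lambda_0$ at the prime $(t-1)$. Then $H_1(W)=0$. By duality and the exact sequence of the pair, $\mathcal I$ presents $H_1(\partial W)$, and so does $N$.

By Mayer–Vietoris, $H_1(\partial W)$ is a quotient of $H_1(\Sigma\times S^1)$. The meridian is central in $\pi_1(\Sigma\times S^1)$, so $t^k-1$ kills this module. Hence $t-1$ kills it. By the Milnor sequence, $H_1(\partial W)$ then has real dimension $b_1(\partial W)-1=2g$.

Smith normal form now gives $N(t)=(t-1)N'(t)$ with $N'(1)$ invertible. So the signature of $N$ changes to its negative across $t=1$. By (9), it is zero on both sides.

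**Step 3: comparing $N$ with $E$.** Now use coefficients in $\Lambda$. Put $H=H_1(\partial W)$. Its linking form $\mathrm{Bl}(x,\tau y)$ is the discriminant of $E(t^k)$. The involution $\tau$ acts on $H_2(W,\partial W)=H_2(W,X_K)$.

For $x\in H_2(W,\partial W)$, let $x'$ be its image in $\mathcal F\otimes\mathbb R(t)$. By duality, these images form the dual lattice $\mathcal F^\#$. The usual relation between intersection and linking gives
$$\mathrm{Bl}(\partial x,\tau\partial y)\equiv\varepsilon N(x',y')\pmod\Lambda,\tag{10}$$
for a fixed sign $\varepsilon$. Indeed, suppose $p\,\partial x$ bounds a chain $C$ in $\partial W$. Then $px-C$ is a cycle representing $px'$, and its intersection with $\tau y$ is $\pm C\cdot\partial\tau y$ modulo $p$.

By (10), the submodule
$$\mathcal L=\{(\partial x,[x'])\}\subset H\oplus\mathcal F^\#/\mathcal F$$
is isotropic in the discriminant of $E(t^k)\oplus-\varepsilon N$. It is isomorphic to $\operatorname{im}\partial$. We compute its real dimension from the exact sequence
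$$0\to H_2(W)\to H_2(W,\partial W)\xrightarrow{\partial}H\to H_1(W)\to H_1(W,\partial W)\to0.$$
Writing $T$ for torsion, we get
$$\begin{aligned}\dim\mathcal L&=\dim\mathcal F^\#/\mathcal F+\dim TH_2(W,\partial W)-\dim TH_2(W),\\ \dim\mathcal L&=\dim H-\dim H_1(W)+\dim H_1(W,\partial W).\end{aligned}$$
Duality and universal coefficients give $\dim TH_2(W,\partial W)=\dim H_1(W)$ and $\dim TH_2(W)=\dim H_1(W,\partial W)$. Adding the two equations shows that $\mathcal L$ has half the total dimension.

The preimage of $\mathcal L$ is therefore a unimodular $\Lambda$-lattice. So $E(t^k)\oplus-\varepsilon N(t)$ is congruent over $\mathbb R(t)$ to a symmetric matrix invertible over $\Lambda$. Outside a finite set, the function
$$\operatorname{sign}E(t^k)-\varepsilon\operatorname{sign}N(t)$$
is thus constant on $(1,\infty)$. If $k=1$, it is also constant on $(-\infty,0)$.

**Conclusion.** On $(1,\infty)$ the constant is zero, by Step 2 and (8). There $\big((t^k-1)/(t^k+1)\big)^2$ ranges over $(0,1)$, and $|\operatorname{sign}N|\le2g$. This gives part 1. On $(-\infty,0)$ the parameter $\lambda$ ranges over $(1,\infty)$, which gives part 2. The finitely many exceptional values follow by averaging. In both ranges, $|\tilde J_\lambda|\le2g$. ∎

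### Optimality of the constant $1/2$

Take $A=\operatorname{diag}(1,1,-1)$ and $B=\operatorname{diag}(5,5,-25)$. By (7), the signature is $0$, $2$, $-2$ on the intervals $(0,\frac1{25})$, $(\frac1{25},\frac15)$, $(\frac15,1)$ respectively. So $|\tilde J_{1/5}|=2$. In $M$, put
$$p=\tfrac12(1,0,1;\,1,2,-1),\qquad q=\tfrac12(1,-1,0;\,1,1,0),\qquad a=\tfrac12(1,-1,-1;\,-1,-1,1).$$
The planes $\langle p,q\rangle$, $\langle\rho p,\rho q\rangle$ and $\langle a,\rho a\rangle$ are mutually $\omega$-orthogonal. Moreover,
$$\omega(p,q)=\omega(a,\rho a)=1,\qquad\theta(p,p)=\theta(p,\rho p)=0.$$

Let $T$ be a standard punctured torus in a ball disjoint from its image. Identify $(M,\omega,\rho)$ with the homology of $T\,\natural\,G\,\natural\,\rho T$, so that $p$ is a zero-framed unknotted core curve in $T$. Choose $\ell$ on $p,q,a$ satisfying (4), with $\ell(p)=0$. Extend it by $\ell\rho=\ell-h$, where $h$ comes from this surface. Since $h(m)\equiv\omega(m,\rho m)\pmod2$, the resulting system is characteristic.

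Lemma 3.2 realizes it by a genus three surface $F$ without moving $p$ or $\rho p$. Push $F$ into $B^4$ and surger it along two disjoint discs, exchanged by $\rho$, that these curves bound. The result is an invariant surface of genus one with boundary $K=\partial F$.

Making $F$ of type 0 only adds copies of $\pm\gamma$. By (7), these contribute nothing for $\lambda<1$. Therefore
$$\tilde g_4(K^n)=n=|\tilde J_{1/5}(K^n)|/2\qquad\text{for all }n\ge1.$$
This completes the proof of Theorem D. ∎

### Proof of Corollary E

By Lemma 2.1, the Conway polynomial is $\nabla_K(x)=\det(I+x^2U)$. By hypothesis it equals $1+mx^2$ with $m\ne0$.

If $m>0$, the classical signature of $K$ is $\pm2$. So $\tilde g_4(K^n)\ge g_4(K^n)\ge n$.

Suppose $m<0$. The matrix in (7) has determinant $\pm\det(\lambda(I-4U)-I)$. Its only zero in $[0,1)$ is a simple zero at $\lambda=1/(1-4m)$. So $|\tilde\sigma_\lambda(K^n)|=2n$ for $\lambda$ between this value and 1. Theorem D gives $\tilde g_4(K^n)\ge n$.

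If $K$ bounds an invariant genus one surface, equivariant boundary sums give the reverse inequality. ∎

For example, let $a,b$ be odd. The standard genus one surface of the pretzel knot $P(a,b,a)$ is invariant under the inversion that exchanges its outer bands. With this inversion, $\tilde g_4(K^n)=n$ for $4_1=P(1,-3,1)$, and for the slice knots $6_1=P(1,-5,1)$ and $9_{46}=P(3,-3,3)$. The bounds of [MP] and [DP] quoted above give $n/4$.
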